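\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\lev}{lev}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

{\Large\bfseries Queue Layouts, Odd Cycles, and the Growth of Stack-Number}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\emph{Abstract.} Graphs of bounded queue-number can have unbounded stack-number. We study how fast it can grow with the number $n$ of vertices, for which the best previous bounds were $\Omega(n^{1/9})$ and $O(n^{1/2})$. We prove that every $4$-colourable $q$-queue graph has stack-number $O(q^3n^{1/3})$, and that the exponent $1/3$ is best possible, already for $3$-colourable graphs. More generally, let $H$ be a $K_5$-minor-free graph whose shortest odd cycle has length $g$. For every sufficiently large fixed $q$, the maximum stack-number of a $q$-queue graph with a homomorphism to $H$ is $\Theta(n^{1/g})$. Without any assumption on colourings, we prove that $q$-queue graphs have stack-number $O(n^{1/2-1/(8q-2)})$ for fixed $q$, so the square-root bound is never attained. The exact exponent for five or more colours remains open.

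\section{Introduction}

A \emph{stack layout} of a graph is an ordering of its vertices together with a partition of its edges into sets, called \emph{stacks}, within which no two edges cross. A \emph{queue layout} is defined in the same way, except that within each set, now called a \emph{queue}, no two edges nest. The \emph{stack-number} and \emph{queue-number} are the least numbers of stacks and queues that suffice. Heath, Leighton and Rosenberg~\cite{HLR92} began the comparison of these parameters in 1992. Thirty years later it was shown that a bounded number of queues cannot always be replaced by a bounded number of stacks~\cite{DEHMW22}. This leaves the quantitative problem: how many stacks can an $n$-vertex graph of bounded queue-number require? The best lower bound was $\Omega(n^{1/9})$~\cite{EHMNSW}. The best upper bound was $O(n^{1/2})$~\cite{Malitz94}, and it uses nothing about a queue layout beyond the number of edges. Both bounds were also the best known for $3$-colourable graphs, although for bipartite graphs the answer is a constant~\cite{DPW04}.

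Our main result converts a queue layout into a stack layout, at a cost that depends on how far the graph is from being bipartite. Suppose that a graph has a bounded number of queues and a bounded number of $2$-colourings, such that each edge is monochromatic in at most a fraction $\alpha<1$ of them. We show that its stack-number is $O(n^\alpha)$ (see Section~\ref{sec:upper}). The proof places the vertices on a line so that every queue distorts distances by a bounded factor. It then uses each $2$-colouring to reverse the vertex ordering at one scale. No bound on the degrees is needed.

We next show that odd cycles force polynomial stack-number. For each odd $g\geq3$ we construct graphs of bounded queue-number that have a homomorphism to the cycle $C_g$ and have stack-number $\Omega(n^{1/g})$ (see Section~\ref{sec:lower}).

Finally, we compare the two bounds (see Section~\ref{sec:special}). They match for $3$-colourable and $4$-colourable graphs, where the answer is $\Theta(n^{1/3})$, and more generally for graphs with a homomorphism to any fixed $K_5$-minor-free graph. For arbitrary $q$-queue graphs they show that the exponent is strictly less than $1/2$ and, when $q$ is large, at least $1/3$. We do not determine it in that generality.

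\section{Definitions}

\subsection{Stack and queue layouts}

Graphs are finite and simple. Let $\prec$ be an ordering of the vertices of a graph $G$, and let $uv$ and $u'v'$ be edges with $u\prec v$, $u'\prec v'$ and $u\prec u'$. The edges \emph{cross} if $u'\prec v\prec v'$, and \emph{nest} if $v'\prec v$. Edges with a common endpoint neither cross nor nest. We write $\sn(G)$ for the stack-number of $G$. A \emph{$q$-queue graph} is a graph that has a queue layout with $q\geq1$ queues.

Heath, Leighton and Rosenberg~\cite{HLR92} showed that $1$-queue graphs have stack-number at most $2$. They also showed that the $n$-vertex ternary hypercube has queue-number $O(\log n)$ and stack-number $\Omega(n^{1/9-\varepsilon})$ for every $\varepsilon>0$. Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood~\cite{DEHMW22} found $4$-queue graphs with unbounded stack-number, and Leung~\cite{Leung23} found $3$-queue graphs with this property. Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood~\cite{EHMNSW} proved that triangulated three-dimensional grids, which have bounded queue-number, have stack-number $\Theta(n^{1/9})$, where $n$ is the number of vertices. The examples in~\cite{HLR92,DEHMW22} and the standard triangulated grid are all $3$-colourable.

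In the other direction, Malitz~\cite{Malitz94} proved that graphs with $m$ edges have stack-number $O(\sqrt m)$. An $n$-vertex $q$-queue graph has fewer than $2qn$ edges, so its stack-number is $O(\sqrt{qn})$. The closest earlier improvement is in~\cite{EHMNSW} and concerns products: the strong product of a $k$-vertex path with a graph of bounded stack-number and bounded degree has stack-number $O(k^{1/2-\varepsilon})$ for some $\varepsilon>0$.

It is convenient to regard a queue $Q$ as two sets of ordered pairs,
\[
\{(u,v): uv\in Q,\ u\prec v\}\qquad\text{and}\qquad\{(v,u): uv\in Q,\ u\prec v\}.
\]
We call the $2q$ sets obtained in this way the \emph{relations} of a $q$-queue layout. Reversing every pair in a relation gives another relation. Since edges in a queue do not nest, every relation $R$ is \emph{monotone}: there are no pairs $(x,y),(x',y')\in R$ with $x\prec x'$ and $y'\prec y$. A subset of a relation is a \emph{matching} if its first coordinates are distinct and its second coordinates are distinct. Thus any two pairs of a matching are ordered in the same way by their first and by their second coordinates.

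\subsection{Colourings and signings}

A \emph{homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ that takes edges to edges. If one exists, then $G$ is \emph{$H$-colourable}, and the preimages of the vertices of $H$ are the \emph{colour classes}. The \emph{odd girth} of a non-bipartite graph is the length of its shortest odd cycle.

A \emph{$(D,A)$-signing} of $H$, where $D\geq1$, assigns to each vertex $a$ a vector
\[
(s_1(a),\dots,s_D(a))\in\{+1,-1\}^D
\]
so that the vectors of adjacent vertices agree in at most $A$ coordinates. Equivalently, it is a list of $D$ cuts such that every edge lies in all but at most $A$ of them. Complete graphs have the following standard signings.

\begin{proposition}
\label{prop:complete}
The graph $K_4$ has a $(3,1)$-signing. For every $j\geq1$, the graph $K_{2j}$ has a $(D,A)$-signing with $A/D=(j-1)/(2j-1)$, and no signing of $K_{2j}$ has a smaller ratio.
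\end{proposition}

\begin{proof}
For $K_4$, use the vectors $(+,+,+)$, $(+,-,-)$, $(-,+,-)$ and $(-,-,+)$. For $K_{2j}$, use one coordinate for each set $S$ of $j$ vertices, with sign $+1$ exactly on $S$. Each coordinate separates $j^2$ of the $j(2j-1)$ edges. By symmetry, each edge is separated in a fraction $j/(2j-1)$ of the coordinates. No cut of $K_{2j}$ has more than $j^2$ edges, so averaging over the edges shows that this fraction cannot be increased.
\end{proof}

\subsection{Monotone expanders}

Write $[m]=\{1,\dots,m\}$. Our lower bound uses the following theorem.

\begin{theorem}[Bourgain and Yehudayoff~\cite{BY13}]
\label{thm:BY}
There are constants $d$ and $\varepsilon>0$ such that, for every sufficiently large $m$, there are strictly increasing partial functions $f_1,\dots,f_d$ from $[m]$ to $[m]$ with
\[
|f_1(S)\cup\dots\cup f_d(S)|\geq(1+\varepsilon)|S|
\]
for every $S\subseteq[m]$ with $|S|\leq m/2$.
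\end{theorem}

Dujmovi\'c, Sidiropoulos and Wood~\cite{DSW16} studied the layouts of these expanders. In their bipartite form, they have both bounded queue-number and bounded stack-number.

\section{Queue layouts, signings, and stack layouts}
\label{sec:upper}

This section proves the general upper bound. Throughout, $G$ is an $n$-vertex graph with a fixed $q$-queue layout, whose ordering is $\prec$.

\subsection{Queue layouts and distances}

A queue preserves order, but it need not preserve distance: two consecutive vertices can have neighbours that are far apart. We repair this by giving the vertices unequal widths. The next lemma is a finite form of the averaging argument by which Deroin, Kleptsyn and Navas~\cite{DKN07} conjugate a countable group of circle homeomorphisms to a group of Lipschitz maps. For a function $w$ on a set $V$ and a subset $S\subseteq V$, write $w(S)=\sum_{x\in S}w(x)$.

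\begin{lemma}
\label{lem:weights}
Let $V$ be a set of size $n$, and let $h_1,\dots,h_k$ be maps from $V$ to $V$, where $k\geq1$. Then there is a function $w\colon V\to[1,\infty)$ with $w(V)=2n$ such that
\[
w(h_i^{-1}(S))\leq 2k\,w(S)
\]
for all $i\in[k]$ and all $S\subseteq V$.
\end{lemma}

\begin{proof}
Let $w_0(x)=1$ for every $x\in V$, and for $j\geq0$ let
\[
w_{j+1}(x)=\frac1{2k}\sum_{i=1}^k w_j(h_i^{-1}(x)).
\]
For each $i$, the sets $h_i^{-1}(x)$ partition $V$, so $w_{j+1}(V)=w_j(V)/2$. Hence $w=\sum_{j\geq0}w_j$ converges and $w(V)=2n$. Summing the recurrence over $j$ gives
\[
w(x)=1+\frac1{2k}\sum_{i=1}^k w(h_i^{-1}(x)).
\]
Thus $w(x)\geq1$ and $w(h_i^{-1}(x))\leq2k\,w(x)$ for every $i$. Now sum over $x\in S$.
\end{proof}

\begin{lemma}
\label{lem:positions}
There is a function $p\colon V(G)\to[0,2n)$ with the following properties.
\begin{enumerate}
\item[(a)] If $x\prec y$, then $p(y)-p(x)\geq1$.
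\item[(b)] If $(x,y)$ and $(x',y')$ belong to the same relation and $y\prec y'$, then for every vertex $z\succ x'$,
\[
p(y')-p(y)\leq4q\,\bigl(p(z)-p(x)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each relation $R$, define a map $h_R\colon V(G)\to V(G)$ as follows. Given a vertex $v$, let $h_R(v)$ be the last vertex $u$ such that $(u,u')\in R$ for some $u'\preceq v$. If there is no such vertex, let $h_R(v)=v$. Apply Lemma~\ref{lem:weights} to these $2q$ maps, and let
\[
p(x)=w(\{v:v\prec x\}).
\]
Since $w\geq1$ and $w(V(G))=2n$, the values of $p$ lie in $[0,2n)$ and (a) holds.

For (b), let $(x,y),(x',y')\in R$ with $y\prec y'$, and consider any vertex $v$ with $y\preceq v\prec y'$. The pair $(x,y)$ shows that $h_R(v)\succeq x$. Also $h_R(v)\preceq x'$. Otherwise $R$ would contain a pair $(u,u')$ with $x'\prec u$ and $u'\preceq v\prec y'$, contrary to monotonicity. Therefore $h_R$ maps the set $T=\{v:y\preceq v\prec y'\}$ into the set $S=\{u:x\preceq u\prec z\}$. It follows that
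\[
p(y')-p(y)=w(T)\leq w(h_R^{-1}(S))\leq4q\,w(S)=4q\,\bigl(p(z)-p(x)\bigr).\qedhere
\]
\end{proof}

The extra vertex $z$ in (b) accounts for vertices of high degree. If $x'$ is the centre of a large star, then the distances between its leaves are paid for by the width of $x'$ itself.

\subsection{Queue layouts and blocks}

Fix $p$ as in Lemma~\ref{lem:positions}. For a positive integer $\ell$, an \emph{$\ell$-block} is a maximal set of vertices $v$ with the same value of $\lfloor p(v)/\ell\rfloor$. The following lemma says that, after discarding all but a constant fraction of a matching, its two sides are divided into blocks in the same way.

\begin{lemma}
\label{lem:blocks}
Let $M$ be a matching in a relation $R$, and let $\ell$ be a positive integer. Then there is a subset $M'\subseteq M$ with $|M'|\geq|M|/(4q+2)$ such that, for all $(x,y),(x',y')\in M'$, the vertices $x$ and $x'$ are in the same $\ell$-block if and only if $y$ and $y'$ are in the same $\ell$-block.
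\end{lemma}

\begin{proof}
Form a simple bipartite graph $B$ with a left copy and a right copy of each $\ell$-block. Join the left copy of $X$ to the right copy of $Y$ if some $(x,y)\in M$ has $x\in X$ and $y\in Y$.

We claim that $B$ has maximum degree at most $4q+2$. Consider the left copy of a block $X$. Let $(x_1,y_1),\dots,(x_k,y_k)$ be the pairs of $M$ whose first coordinate is in $X$, numbered so that $x_1\prec\dots\prec x_k$. Then $y_1\prec\dots\prec y_k$. If $k\leq2$, the degree is at most $2$. Otherwise, apply Lemma~\ref{lem:positions}(b) to $(x_1,y_1)$ and $(x_{k-1},y_{k-1})$ with $z=x_k$. This gives
\[
p(y_{k-1})-p(y_1)\leq4q\,\bigl(p(x_k)-p(x_1)\bigr)<4q\ell.
\]
So $y_1,\dots,y_{k-1}$ lie in at most $4q+1$ blocks, and $y_k$ lies in at most one further block. The same argument for the reverse of $R$ bounds the degrees of the right copies, which proves the claim.

By K\H{o}nig's theorem, $B$ has a proper edge-colouring with $4q+2$ colours. Give each pair of $M$ the colour of the corresponding edge of $B$, and let $M'$ consist of the pairs with the most frequent colour. Two pairs of $M'$ correspond either to the same edge of $B$ or to edges with no common endpoint, as required.
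\end{proof}

\subsection{From queues to stacks}

We now order each colour class by the digits of $p$, reading some digits in increasing order and the others in decreasing order. The use of sign patterns to produce permutations with no long common subsequence is not new; see the construction from Hadamard matrices of Eppstein et al.~\cite{EHMNSW}, and also~\cite{BBH09}. In a product with a path, the digits are supplied by the path. Lemma~\ref{lem:blocks} supplies them in an arbitrary queue layout.

\begin{theorem}
\label{thm:upper}
Let $H$ be a graph with a $(D,A)$-signing. Then every $H$-colourable $q$-queue graph $G$ with $n$ vertices satisfies
\[
\sn(G)\leq 2q\,|E(H)|\,(4q+2)^{D-1}\,\bigl\lceil(2n)^{1/D}\bigr\rceil^{A}.
\]
In particular, $\sn(G)=O(n^{A/D})$ when $q$, $H$ and the signing are fixed.
\end{theorem}

\begin{proof}
Let $r=\lceil(2n)^{1/D}\rceil$. By Lemma~\ref{lem:positions}(a), the integers $\lfloor p(v)\rfloor$ are distinct, increase along $\prec$, and lie in $[0,r^D)$. Let $d_1(v),\dots,d_D(v)$ be the digits of $\lfloor p(v)\rfloor$ in base $r$, most significant first. Two vertices have the same first $i$ digits if and only if they are in the same $r^{D-i}$-block. For distinct vertices $u$ and $v$, let $\lev(u,v)$ be the least $i$ with $d_i(u)\neq d_i(v)$.

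Let $V_a$ be the colour class of $a\in V(H)$. Order $V_a$ lexicographically by the vectors
\[
\bigl(s_1(a)d_1(v),\dots,s_D(a)d_D(v)\bigr).
\]
Place the colour classes one after another in any order, and call the resulting vertex ordering $<$. For $u,v\in V_a$ with $u\prec v$ and $i=\lev(u,v)$, we have
\begin{equation}
\label{eq:sign}
u<v\quad\text{if and only if}\quad s_i(a)=+1.
\end{equation}

For each edge $ab$ of $H$, named so that $V_a$ is placed before $V_b$, and each relation $R$, let
\[
E_{ab,R}=\{(x,y)\in R: x\in V_a,\ y\in V_b\}.
\]
These $2q|E(H)|$ sets partition the edges of $G$. It suffices to divide each of them into at most $(4q+2)^{D-1}r^A$ stacks.

Fix one such set. Define a strict partial order on it by putting $(x,y)$ below $(x',y')$ when $x<x'$ and $y<y'$. Since all of $V_a$ precedes all of $V_b$, two edges of the set cross with respect to $<$ exactly when they are comparable. So the antichains are stacks. A partial order whose longest chain has $k$ elements is a union of $k$ antichains. It therefore remains to prove that every chain $M$ satisfies
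\begin{equation}
\label{eq:chain}
|M|\leq(4q+2)^{D-1}r^A.
\end{equation}

A chain $M$ is a matching in $R$. Apply Lemma~\ref{lem:blocks} successively with $\ell=r,r^2,\dots,r^{D-1}$, each time to the subset obtained in the previous step. The conclusion of that lemma is inherited by subsets. We thus obtain $M'\subseteq M$ with $|M'|\geq|M|/(4q+2)^{D-1}$ that satisfies the conclusion for all these values of $\ell$ at once.

Let $(x,y)$ and $(x',y')$ be distinct pairs in $M'$. For each $i<D$, the vertices $x$ and $x'$ have the same first $i$ digits if and only if $y$ and $y'$ do. Moreover $x\neq x'$ and $y\neq y'$. Hence $\lev(x,x')=\lev(y,y')$; call this number $i$. We may assume that $x\prec x'$, and then $y\prec y'$. Since the two pairs are comparable, $x<x'$ holds if and only if $y<y'$. By \eqref{eq:sign}, this means that $s_i(a)=s_i(b)$.

Let $I=\{i:s_i(a)=s_i(b)\}$, so that $|I|\leq A$. We have shown that the first coordinates of any two pairs in $M'$ differ in a digit indexed by $I$. So the map $(x,y)\mapsto(d_i(x))_{i\in I}$ is injective on $M'$, and $|M'|\leq r^A$. This proves \eqref{eq:chain}. The final assertion of the theorem follows from $r\leq2(2n)^{1/D}$.
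\end{proof}

\section{Odd cycles and stack layouts}
\label{sec:lower}

This section proves the lower bound. The obstruction is the following parity argument, which for triangles is a special case of a lemma of Eppstein et al.~\cite{EHMNSW}.

\begin{lemma}
\label{lem:parity}
Let $g\geq3$ be odd. Consider a stack layout of a graph with $s$ stacks, and let $I_a$, for $a\in\mathbb Z_g$, be pairwise disjoint intervals of its vertex ordering. Then there are at most $s^g$ vertex-disjoint cycles $(v_0,\dots,v_{g-1})$ with $v_a\in I_a$ for every $a$.
\end{lemma}

\begin{proof}
If there are more, then two of them, $(v_0,\dots,v_{g-1})$ and $(v'_0,\dots,v'_{g-1})$, have $v_av_{a+1}$ and $v'_av'_{a+1}$ in the same stack for every $a\in\mathbb Z_g$. These two edges join the disjoint intervals $I_a$ and $I_{a+1}$ and do not cross. Hence $v_a$ precedes $v'_a$ if and only if $v'_{a+1}$ precedes $v_{a+1}$. The relative order of $v_a$ and $v'_a$ therefore changes at every step around the cycle, which is impossible for odd $g$.
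\end{proof}

To apply Lemma~\ref{lem:parity}, we need a graph in which every vertex ordering leaves many such cycles. We obtain them from small balls in an expander, an idea used by Fox, Gromov, Lafforgue, Naor and Pach~\cite{FGLNP12} to construct complexes with large geometric overlap. Let $f_1,\dots,f_d$ be as in Theorem~\ref{thm:BY}, and let $X_m$ be the graph on $[m]$ in which distinct vertices are adjacent if some $f_i$ maps one to the other.

\begin{lemma}
\label{lem:meet}
For every $g\geq1$ there is an integer $t$, independent of $m$, with the following property. If $S_0,\dots,S_{g-1}$ are subsets of $[m]$, each of size at least $m/(4g)$, then there are elements $x_a\in S_a$ whose pairwise distances in $X_m$ are at most $t$.
\end{lemma}

\begin{proof}
Choose $k$ with $(1+\varepsilon)^k>2g$, and call a subset of $[m]$ \emph{large} if it has at least $m/(4g)$ elements. Adding all neighbours to a set of size at most $m/2$ multiplies its size by at least $1+\varepsilon$. So more than $m/2$ vertices are within distance $k$ of any large set. Consequently, any two large sets are within distance $2k$ of each other.

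It follows that the set of vertices at distance more than $2k$ from $S_a$ is not large. The union of these $g$ sets has fewer than $m/4$ elements. Hence some vertex $x$ is within distance $2k$ of every $S_a$. Choose $x_a\in S_a$ within distance $2k$ of $x$, and let $t=4k$.
\end{proof}

\begin{theorem}
\label{thm:lower}
For every odd $g\geq3$ there is an integer $q_g$ such that, for every sufficiently large $n$, some $C_g$-colourable $q_g$-queue graph $G$ with $n$ vertices satisfies
\[
\sn(G)\geq\left(\frac{\lfloor n/g\rfloor}{4g}\right)^{1/g}.
\]
Moreover, the maximum degree of $G$ is bounded in terms of $g$.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/g\rfloor$, and let $t$ be given by Lemma~\ref{lem:meet}. We construct a graph with $gm$ vertices, to which isolated vertices can be added. For $a\in\mathbb Z_g$ let $V_a=\{a\}\times[m]$. Join $(a,x)$ to $(a+1,y)$ whenever $x$ and $y$ are at distance at most $t$ in $X_m$, including when $x=y$. The first coordinate is a homomorphism to $C_g$.

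Let $\Phi$ be the set of compositions of $t$ partial functions, each chosen from among the identity, the functions $f_i$, and their inverses. Then $|\Phi|\leq(2d+1)^t$, and every member of $\Phi$ is strictly increasing. The edges of $G$ are the pairs $(a,x)(a+1,\varphi(x))$ with $\varphi\in\Phi$. In particular, $G$ has maximum degree at most $2|\Phi|$. Place $V_0,\dots,V_{g-1}$ one after another, each ordered by its second coordinate. No two edges with the same $a$ and $\varphi$ nest, so $G$ has a queue layout with $q_g=g(2d+1)^t$ queues.

Now consider any stack layout of $G$, with $s$ stacks. Let $k=\lfloor m/g\rfloor$, so that $k\geq m/(2g)$ for large $n$. We find disjoint intervals $I_a$ with $|I_a\cap V_a|=k$ by scanning the ordering from left to right. At each stage, take the shortest initial interval of the remaining vertices that contains $k$ vertices of some class $V_a$ not yet served, and call it $I_a$. This interval contains at most $k$ vertices of every other class not yet served. After $j<g$ stages, each such class still has at least $m-jk\geq k$ vertices, so the process serves all $g$ classes.

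Next, greedily choose vertex-disjoint cycles $(v_0,\dots,v_{g-1})$ with $v_a\in I_a\cap V_a$. While fewer than $m/(4g)$ cycles have been chosen, each set $I_a\cap V_a$ has at least $m/(4g)$ unused vertices. Lemma~\ref{lem:meet} then provides unused vertices $(a,x_a)\in I_a$ such that the $x_a$ are pairwise at distance at most $t$ in $X_m$. These vertices form another cycle. We therefore obtain at least $m/(4g)$ cycles, and Lemma~\ref{lem:parity} gives $s^g\geq m/(4g)$.
\end{proof}

\section{Special classes of graphs}
\label{sec:special}

Here we apply Theorems~\ref{thm:upper} and~\ref{thm:lower} to particular choices of $H$.

\subsection{Bipartite graphs}

The graph $K_2$ has a $(1,0)$-signing. So Theorem~\ref{thm:upper} says that every bipartite $q$-queue graph has stack-number at most $2q$. This is a result of Dujmovi\'c, P\'or and Wood~\cite{DPW04}. In this case there is only one digit, and the construction reverses one of the two colour classes.

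\subsection{Three and four colours}

\begin{theorem}
\label{thm:four}
Every $4$-colourable $q$-queue graph with $n$ vertices has stack-number at most
\[
12q(4q+2)^2\bigl\lceil(2n)^{1/3}\bigr\rceil.
\]
For every fixed $q\geq q_3$, the maximum stack-number of an $n$-vertex $q$-queue graph is $\Theta(n^{1/3})$, both among $3$-colourable graphs and among $4$-colourable graphs.
\end{theorem}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:upper} to the $(3,1)$-signing of $K_4$ in Proposition~\ref{prop:complete}. For the lower bound, apply Theorem~\ref{thm:lower} with $g=3$.
\end{proof}

Note that the dependence on $q$ is polynomial. So $4$-colourable graphs have stack-number at most $n^{1/3+o(1)}$ even when their queue-number is allowed to grow as $n^{o(1)}$. This includes the setting of logarithmic queue-number considered in~\cite{HLR92}.

\subsection{Odd cycles and $K_5$-minor-free targets}

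For odd $g$, the cycle $C_g$ has a $(g,1)$-signing, in which the $i$th coordinate is a proper $2$-colouring of the path obtained by deleting the $i$th edge. Thus the exponent in Theorem~\ref{thm:lower} is best possible for every $g$.

To extend this to other graphs $H$, we use the following theorem of Barahona and Mahjoub~\cite{BM86}; see also Seymour~\cite{Seymour81}. If $H$ has no $K_5$ minor, then a vector $x\in[0,1]^{E(H)}$ is a convex combination of incidence vectors of cuts if and only if
\begin{equation}
\label{eq:cycle}
\sum_{e\in F}x_e-\sum_{e\in E(C)\setminus F}x_e\leq|F|-1
\end{equation}
for every cycle $C$ of $H$ and every set $F\subseteq E(C)$ of odd size.

\begin{theorem}
\label{thm:minor}
Let $H$ be a non-bipartite $K_5$-minor-free graph with odd girth $g$. For every fixed $q\geq q_g$, the maximum stack-number of an $H$-colourable $q$-queue graph with $n$ vertices is $\Theta(n^{1/g})$.
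\end{theorem}

\begin{proof}
Every $C_g$-colourable graph is $H$-colourable, so the lower bound follows from Theorem~\ref{thm:lower}.

For the upper bound, let $x_e=1-1/g$ for every edge $e$ of $H$. We check \eqref{eq:cycle}. If $F=E(C)$, then $C$ is an odd cycle and $|F|\geq g$. The left side is then $|F|-|F|/g\leq|F|-1$. If $F\neq E(C)$, then the left side is at most $(1-1/g)(|F|-1)\leq|F|-1$.

Hence $x$ is a convex combination of cuts. Since $x$ is rational, the coefficients can be chosen to be rational. Clearing denominators gives a list of $D$ cuts such that every edge lies in exactly $D-D/g$ of them. This is a $(D,D/g)$-signing of $H$, and Theorem~\ref{thm:upper} applies.
\end{proof}

\subsection{Arbitrary graphs of bounded queue-number}

Proposition~\ref{prop:complete} and Theorem~\ref{thm:upper} imply:

\begin{corollary}
\label{cor:chromatic}
For fixed $j$ and $q$, every $2j$-colourable $q$-queue graph with $n$ vertices has stack-number $O(n^{(j-1)/(2j-1)})$.
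\end{corollary}

Dujmovi\'c and Wood~\cite{DW04} observed that every $q$-queue graph is $4q$-colourable. Taking $j=2q$ gives:

\begin{corollary}
\label{cor:general}
For fixed $q$, every $q$-queue graph with $n$ vertices has stack-number $O(n^{1/2-1/(8q-2)})$.
\end{corollary}

We do not know whether Corollary~\ref{cor:chromatic} is best possible for $j\geq3$. In the first open case, that of $5$-colourable graphs with sufficiently large fixed queue-number, the exponent lies between $1/3$ and $2/5$. By Proposition~\ref{prop:complete}, no other signing improves the corollary. Replacing the cycles in Lemma~\ref{lem:parity} by larger cliques does not raise the lower bound either. Indeed, Beame, Blais and Huynh-Ngoc~\cite{BBH09} constructed, for each fixed $k$, a set of $k$ permutations of $[m]$ in which no two have a common subsequence longer than $O(m^{1/3})$. It remains open whether some class of bounded queue-number has stack-number $\Omega(n^\alpha)$ with $\alpha>1/3$. Theorem~\ref{thm:four} shows that the large graphs in such a class cannot be $4$-colourable.

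\end{document}
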